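\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\AG}{\mathsf{AG}}
\newcommand{\AF}{\mathsf{AF}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Weak index and Borel rank, one branch at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Murlak's theorem: on deterministic tree languages the weak index and the Borel rank agree, and a weak automaton of minimal index and quadratic size can be computed at the cost of testing emptiness. For each Borel class involved we write down one temporal formula about the run, and verify it by looking at the tail of a single branch. The Gap Theorem and the effective characterisation of the Borel classes are not assumed; they come out of the same argument.
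\end{abstract}

\section{Introduction}

Weak alternating automata are among the most tractable devices for specifying properties of infinite trees. It is therefore useful to know when a given automaton can be replaced by a weak one, and how many ranks the replacement needs. The least range of ranks is called the weak index of the language. By a result of Mostowski \cite{most}, it corresponds to quantifier alternation in weak monadic second order logic.

Topology gives lower bounds on this index. Skurczy\'nski \cite{skurcz} found weakly recognizable languages of every finite Borel rank, and Duparc and Murlak \cite{dm} showed that the weak index bounds the Borel rank. Murlak \cite{weak} proved that for deterministic languages the two measures are equal, and that an optimal weak automaton with quadratically many states can be computed. Facchini, Murlak and Skrzypczak \cite{game} extended the equality to game automata, using a recursive procedure for the index. Cavallari, Michalewski and Skrzypczak \cite{cms} established it at the second level for all regular languages.

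The proof in \cite{weak} rests on four earlier results: the Gap Theorem of Niwi\'nski and Walukiewicz \cite{gap}, the characterisation of the lower Borel classes by forbidden patterns \cite{split}, and the solutions of the deterministic and weak deterministic index problems \cite{flower,split}. To these it adds a compactness argument about the shape of accepting runs (the Replication Lemma) and three constructions. The hardest one builds a separate automaton for each strongly connected component, in two different ways.

Here we prove the whole theorem without these results. The one observation we need about runs is that a branch eventually uses only the transitions that it uses infinitely often. From that point on, an accepting branch moves within a single accepting loop, and this loop controls everything that hangs off the branch. An alternating automaton can wait for that point on each branch separately, so no global description of the run is required. Neither do we need to change the ranks of the given automaton or to treat its components one by one. The six nontrivial weak automata are given by six one-line formulas, and a few lines suffice to verify each. From outside we use only K\"onig's lemma, determinacy of parity games, and three textbook examples of complete sets.

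Several ingredients are known, and we include their proofs so that the argument is complete. The patterns and the reductions of Section~\ref{sec:patterns} are, up to presentation, those of \cite{gap,split}. Proposition~\ref{borel} is from \cite{dm}; see also \cite{most,weak}. Lemma~\ref{translate} is the standard translation of branching-time formulas into weak automata \cite{mss,kvw}, with the ranks counted. The two second-level formulas have the same shape as the corresponding automata of \cite{weak}, and the idea of guessing a node and a rank at the third level also occurs there. The simplification lies in the third-level formulas and in the uniform verification of Section~\ref{sec:formulas}.

\section{Automata}

A \emph{tree} over a finite alphabet $\Sigma$ is a map $t\colon\{0,1\}^*\to\Sigma$, and $t.v$ is its subtree at $v$. An \emph{alternating automaton} has a finite set of states $Q$, divided between Eve and Adam, an initial state $q_0$, a function $\rank\colon Q\to\omega$, and transitions $p\xrightarrow{\sigma,d}q$ with $\sigma\in\Sigma$ and $d\in\{0,1,\varepsilon\}$. On a tree $t$ the two players play a game. In position $(p,v)$ the owner of $p$ picks a transition $p\xrightarrow{t(v),d}q$, and the play moves to $(q,vd)$. Eve wins if the highest rank seen infinitely often is even. From each position one of the players has a winning strategy \cite{ej}. We write $L_q$ for the set of trees on which Eve wins from $(q,\varepsilon)$; the automaton recognizes $L_{q_0}$. Every state is required to have a transition on every letter. Thus immediate acceptance and rejection are expressed by sink states, whose ranks count like any others.

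An automaton is \emph{weak} if no transition decreases the rank. One may instead allow all transitions and let the highest rank ever seen decide the play. Our weak automata recognize the same languages under this reading, and conversely the highest rank seen so far can be stored in the state. So everything below holds for both definitions.

An automaton is \emph{deterministic} if all states belong to Adam, there are no $\varepsilon$-moves, and for each $p$ and $\sigma$ there is exactly one transition $p\xrightarrow{\sigma,0}p_0$ and one transition $p\xrightarrow{\sigma,1}p_1$. We regard transitions as edges of a graph, and call these two edges \emph{twins}. A tree determines a \emph{run}, which labels its nodes with states. Each branch of the run traces an infinite walk in the graph. An infinite walk is \emph{accepting} if the highest rank it sees infinitely often is even, and \emph{rejecting} otherwise. The tree is accepted iff all branches are accepting.

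A \emph{loop} is a nonempty closed walk, not necessarily simple. Its \emph{rank} is the highest rank on it, and any of its states with that rank is a \emph{top} of the loop. A loop is accepting if its rank is even, and rejecting otherwise. Reachability always allows the empty walk.

A state $q$ is \emph{productive} if $L_q\neq\emptyset$. As in \cite{weak}, we put deterministic automata in a normal form. Replace the unproductive states, if any, by one sink $\bot$ of rank $1$; whenever an edge leads to $\bot$, redirect its twin to $\bot$ as well; then delete the unreachable states. This preserves the language. Finding the productive states is the emptiness problem, and an algorithm is said to work \emph{within the time of solving the emptiness problem} if it takes polynomial time once these states are known.

\section{Indices, Borel Classes, and Formulas}

A \emph{$(\iota,\kappa)$-automaton}, where $\iota\in\{0,1\}$, has its ranks in $\{\iota,\dots,\kappa\}$. The pair $(\iota,\kappa)$ is its \emph{index}, and one index is smaller than another if its $\kappa-\iota$ is smaller.

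Trees and sequences carry the product topology. As usual, $\Sigma^0_1$ is the class of open sets, $\Pi^0_k$ consists of the complements of $\Sigma^0_k$ sets, and $\Sigma^0_{k+1}$, for $k\geq1$, of countable unions of $\Pi^0_k$ sets. The class $\Sigma^0_0$ contains only the empty set. We write $K\leq M$ if $K$ is the preimage of $M$ under a continuous map. If $M$ is Borel, or lies in one of these classes, then the same holds for $K$. By $M^\omega$ we mean the product of countably many copies of $M$. Clearly $K\leq M$ implies $K^\omega\leq M^\omega$.

Let $Z=\{0^\omega\}\subseteq\{0,1\}^\omega$; this set is not open. Let $\Fin\subseteq\{0,1\}^\omega$ be the set of sequences with finitely many $1$'s. Among the prefix-closed subsets of $\omega^*$, let $\WF$ be the set of those with no infinite branch.

\begin{fact}[{\cite[\S23.A and \S27.A]{kechris}}]\label{complete}
The sets $\Fin$, $\Fin^\omega$ and $\WF$ are complete for $\Sigma^0_2$, $\Pi^0_3$ and $\Pi^1_1$, respectively. In particular $\Fin\notin\Pi^0_2$, $\Fin^\omega\notin\Sigma^0_3$, and $\WF$ is not Borel.
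\end{fact}

One half of the correspondence between the hierarchies needs no determinism.

\begin{proposition}[Duparc, Murlak \cite{dm}]\label{borel}
The language of a weak $(0,k)$-automaton is in $\Pi^0_k$, and that of a weak $(1,k+1)$-automaton is in $\Sigma^0_k$.
\end{proposition}

\begin{proof}
Let the ranks be at most $\kappa$. It suffices to show, by induction on $j$, that if $q$ has rank $\kappa-j$, then $L_q$ is in $\Sigma^0_j$ when this rank is odd and in $\Pi^0_j$ when it is even. For $j=0$ the rank of $q$ decides all plays.

For $j>0$, consider the player who loses if the rank never changes. This player wins iff he or she can force the play into a winning position of higher rank. By K\"onig's lemma, this can then be forced within some number $m$ of moves. For fixed $m$, that is a Boolean combination of finitely many conditions of the form $t(v)=\sigma$ or $t.v\in L_p$ with $\rank p>\rank q$. By induction it defines a set in $\Sigma^0_j\cap\Pi^0_j$. The union over $m$ is in $\Sigma^0_j$. It equals $L_q$ if $\rank q$ is odd, and $L_q^\complement$ otherwise.
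\end{proof}

To build weak automata we use formulas of the logic CTL. Fix a deterministic automaton with state set $Q$, and let $n=|Q|$. Formulas are evaluated at a node $v$ of a run. They are formed by finite conjunctions, finite disjunctions, and the following rules.
\begin{itemize}
\item A set $P\subseteq Q$ holds if the state at $v$ is in $P$. We write $\neg P$ for $Q\setminus P$, and read empty conjunctions and disjunctions as $Q$ and $\emptyset$.
\item $\AF\,\psi$ holds if every infinite downward path from $v$ contains a node satisfying $\psi$ (possibly $v$ itself).
\item $\AG_X\,\psi$, for $X\subseteq Q$, holds if $\psi$ holds at the end of every finite downward path from $v$ whose states, including the first and the last, are all in $X$. We abbreviate $\AG_Q$ to $\AG$.
\end{itemize}
A run satisfies a formula if its root does. For instance, $\AG\,\AF\,P$ says that every branch visits $P$ infinitely often. Suppose that along each path of the syntax tree of $\varphi$ there are at most $k$ modalities, and that the two kinds alternate. We call $\varphi$ a \emph{$\Pi_k$-formula} if it begins with some $\AG_X$, and a \emph{$\Sigma_k$-formula} if it begins with $\AF$. Let $|\varphi|$ be the number of nodes of the syntax tree.

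\begin{lemma}\label{translate}
For a $\Pi_k$-formula (resp.\ $\Sigma_k$-formula) $\varphi$, the set of trees whose runs satisfy $\varphi$ is recognized by a weak $(0,k)$-automaton (resp.\ $(1,k+1)$-automaton) with at most $2n|\varphi|+2$ states.
\end{lemma}

\begin{proof}
Take an accepting sink, a rejecting sink, and a state $(q,\psi)$ for each $q\in Q$ and each occurrence of a subformula $\psi$. To \emph{descend} from $(q,\psi)$ means to go to a child of the current node, updating $q$ as in the run and keeping $\psi$. All other moves from these states are $\varepsilon$-moves.
\begin{itemize}
\item From $(q,P)$ go to the accepting sink if $q\in P$, and to the rejecting sink otherwise.
\item Adam picks a conjunct of a conjunction, and Eve a disjunct of a disjunction.
\item From $(q,\AF\,\psi)$ Eve goes either to $(q,\psi)$ or to an auxiliary copy of the current state, from which Adam descends.
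\item From $(q,\AG_X\,\psi)$ go to the accepting sink if $q\notin X$. Otherwise Adam either goes to $(q,\psi)$ or descends.
\end{itemize}
Start in $(q_0,\varphi)$. Let $\iota=0$ for a $\Pi_k$-formula and $\iota=1$ for a $\Sigma_k$-formula. Give $(q,\psi)$, and its copy, the rank $\iota+m-1$, where $m$ counts the modalities from the root of $\varphi$ down to $\psi$, inclusive. The sinks get the ranks $\iota+k-1$ and $\iota+k$, with the even one going to the accepting sink. This automaton is weak and has the required index. A play that stays forever with one subformula $\AF\,\psi$ is lost by Eve, and one that stays with $\AG_X\,\psi$ is won by her. Hence, by induction on $\psi$, at a node with state $q$ Eve wins from $(q,\psi)$ iff $\psi$ holds there.
\end{proof}

\section{Hard Patterns}\label{sec:patterns}

From now on $A$ is a deterministic automaton in normal form, and $L$ is its language. Let $B$ be the set of tops of rejecting loops. A state is \emph{replicated} if it is reachable from the target of an edge whose twin lies on an accepting loop. Let $R$ be the set of replicated states, and note that no edge leaves $R$. A \emph{flower at $p$} consists of an accepting loop and a rejecting loop of higher rank, both starting at $p$; this is the $(0,1)$-flower of \cite{flower}. A \emph{split} is a flower whose two loops begin with twin edges. We assign a pattern to each of six Borel classes.

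\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
class & pattern\\ \hline
$\Pi^0_1$ & a productive state in $B$\\
$\Sigma^0_1$ & an accepting loop from which $B$ is reachable\\
$\Pi^0_2$ & a flower\\
$\Sigma^0_2$ & a productive state in $B$ that is on an accepting loop or in $R$\\
$\Pi^0_3$ & a split\\
$\Sigma^0_3$ & a flower at a state in $R$
\end{tabular}
\end{center}

All reductions use the same way of turning walks into trees. For each state $q$ fix a tree $s_q$, with $s_q\in L_q$ if $q\neq\bot$. Given a walk $w$ from $p$, write its letters along the path given by its directions. At each child just off this path hang the tree $s_q$, where $q$ is the target of the corresponding twin edge. Call the result $T(w)$. If $w$ is finite, with last state $q$, this leaves a hole at the end of the path, which can be filled with any tree $s$. For infinite and finite $w$, respectively, we have
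\[
T(w)\in L_p \iff w \text{ is accepting},\qquad\quad T(w)[s]\in L_p \iff s\in L_q .
\]
Indeed, if $w$ meets $\bot$, both sides are false. Otherwise the normal form ensures that all the hung trees are accepted. On infinite walks $T$ is continuous.

\begin{lemma}\label{reductions}
Let $p$ be a state.
\begin{enumerate}
\item[(1)] $L_p\leq L$, and if $p\in R$, then $L_p^\omega\leq L$.
\item[(2)] Let $\lambda$ be a loop and $w$ an infinite walk, both starting at $p$. If $\lambda$ is accepting and $w$ is rejecting, then $Z\leq L_p$. If it is the other way round, then $Z^\complement\leq L_p$.
\item[(3)] Let $\lambda_0,\lambda_1$ be loops at $p$, with $\lambda_1$ of higher rank. If $\lambda_0$ is accepting and $\lambda_1$ is rejecting, then $\Fin\leq L_p$. If it is the other way round, then $\Fin^\complement\leq L_p$.
\item[(4)] If there is a split at $p$, then $\WF\leq L_p$.
\end{enumerate}
\end{lemma}

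\begin{proof}
(1) If $w$ leads from $p'$ to $p$, the map $s\mapsto T(w)[s]$ shows that $L_p\leq L_{p'}$. In particular $L_p\leq L$. If $p\in R$, choose $p'$ to be the target of an edge whose twin is on an accepting loop $\alpha$, and let $u$ lead from $q_0$ to the start of $\alpha$. The tree $T(u\alpha^\omega)\in L$ has infinitely many trees hung at nodes with state $p'$. Replacing them by arbitrary trees $t_0,t_1,\dots$ gives $L_p^\omega\leq L_{p'}^\omega\leq L$.

(2) Send $0^\omega$ to $T(\lambda^\omega)$, and every sequence beginning with $0^i1$ to $T(\lambda^iw)$.

(3) Send $x_0x_1\dots$ to $T(\lambda_{x_0}\lambda_{x_1}\dots)$.

(4) Let $\alpha$ be the accepting and $\beta$ the rejecting loop of the split. They begin with the same letter and opposite directions, so we can write both from the root and hang the trees $s_q$ at the remaining children. This gives a context $C[\cdot,\cdot]$ with holes at the ends of $\alpha$ and $\beta$, in that order. For a prefix-closed $\tau\subseteq\omega^*$ define trees $t_{u,i}$, for $u\in\omega^*$ and $i\in\omega$, by
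\[
t_{u,i}=C[t_{u,i+1},\,t_{ui,0}] \ \text{ if } u\in\tau,\qquad t_{u,i}=s_p \ \text{ otherwise}.
\]
The holes lie strictly below the root, so these equations determine each label from finitely much of $\tau$. Thus $\tau\mapsto t_{\varepsilon,0}$ is continuous. In the run from $p$ on $t_{\varepsilon,0}$, a branch that enters one of the trees $s_q$ or ends with $\alpha^\omega$ is accepting. The other branches have the form $\alpha^{i_0}\beta\alpha^{i_1}\beta\dots$ and are rejecting. Such a branch is present iff $i_0i_1\dots$ is an infinite branch of $\tau$.
\end{proof}

\begin{proposition}[Niwi\'nski, Walukiewicz \cite{gap}; Murlak \cite{split}]\label{hard}
If $A$ contains the pattern assigned to a class, then $L$ is not in that class. If $A$ contains a split, then $L$ is not even Borel.
\end{proposition}

\begin{proof}
We use Lemma~\ref{reductions} and Fact~\ref{complete}, remembering that $L_p\leq L$ for all $p$. An accepting walk starts at every productive state, and a rejecting walk starts at every state from which $B$ is reachable. So the patterns for $\Pi^0_1$ and $\Sigma^0_1$ give $Z^\complement\leq L$ and $Z\leq L$. Those for $\Pi^0_2$, $\Sigma^0_3$ and $\Pi^0_3$ give $\Fin\leq L$, $\Fin^\omega\leq L$ and $\WF\leq L$.

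For $\Sigma^0_2$ we show that $\Fin^\complement\leq L$. Let $p$ be a productive top of a rejecting loop. An accepting loop through $p$ must have higher rank than this loop, so if there is one, (3) applies. If $p\in R$, then $\Fin^\complement\leq(Z^\complement)^\omega\leq L_p^\omega\leq L$, where the first reduction sends a sequence to the list of its suffixes.
\end{proof}

\section{Six Formulas}\label{sec:formulas}

It remains to show that when a pattern is absent, a formula of the matching shape defines $L$. We use the following sets of states:
\begin{itemize}
\item $U$, the states from which $B$ is not reachable;
\item $S$, the states that lie on no rejecting loop;
\item $Q_r$ and $Q_{\leq r}$, the states of rank $r$ and of rank at most $r$;
\item $X_q$, the states that lie on a loop with top $q$.
\end{itemize}
An edge lies on a loop with top $q$ iff both its ends are in $X_q$: without exceeding the rank of $q$, one can then walk from $q$ to its source, and from its target back to $q$. The formulas are as follows, with $r$ ranging over the even ranks used by $A$.

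\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l}
class & formula\\ \hline
$\Pi^0_1$ & $\AG\,\neg B$\\
$\Sigma^0_1$ & $\AF\,U$\\
$\Pi^0_2$ & $\AG\,\AF\,S$\\
$\Sigma^0_2$ & $\AF\,\AG\,\neg B$\\
$\Pi^0_3$ & $\AG\,\bigwedge_{q\in B}\AF\,\AG_{X_q}\neg\{q\}$\\
$\Sigma^0_3$ & $\AF\,\bigvee_{r}\AG\,\bigl((R\cup Q_{\leq r})\wedge\AF\,(S\cup(Q_r\setminus R))\bigr)$
\end{tabular}
\end{center}

The formula for $\Pi^0_k$ is a $\Pi_k$-formula, the one for $\Sigma^0_k$ is a $\Sigma_k$-formula, and all have size $O(n)$.

Consider a branch of a run. A \emph{tail} of the branch is a final segment that uses only the edges occurring on the branch infinitely often. Every branch has a tail, and a suitable finite piece of it is a loop containing all these edges. We call this the \emph{limit loop}. Its states are those that the branch visits infinitely often, so it is accepting iff the branch is.

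\begin{lemma}[Tail Lemma]\label{tail}\leavevmode
\begin{enumerate}
\item[(a)] A branch that visits $B$ finitely often, or $S$ infinitely often, is accepting.
\item[(b)] An accepting branch visits $S$ infinitely often, unless there is a flower at a state of its limit loop.
\item[(c)] If a tail of an accepting branch starts at $v$, then each node of the subtree at $v$ lies on the tail or has its state in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A rejecting limit loop meets $B$ and avoids $S$. (b) Let $p$ be a top of the limit loop. Its rank is even, so any rejecting loop through $p$ has higher rank and completes a flower. If there is no such loop, then $p\in S$. (c) A path leaves the tail by the twin of an edge of the limit loop.
\end{proof}

\begin{proposition}\label{easy}
A run that satisfies any of the six formulas is accepting. Conversely, if $A$ does not contain the pattern assigned to a class, then every accepting run satisfies the formula for that class.
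\end{proposition}

\begin{proof}
For the first four formulas, the first claim is immediate from (a). For the converse, take an accepting run; all its states are productive.

\smallskip\noindent\emph{Class $\Pi^0_1$.} No productive state is in $B$, so the run avoids $B$.

\smallskip\noindent\emph{Class $\Sigma^0_1$.} All accepting loops lie in $U$, so all tails do.

\smallskip\noindent\emph{Class $\Pi^0_2$.} There is no flower, so by (b) every branch visits $S$ infinitely often.

\smallskip\noindent\emph{Class $\Sigma^0_2$.} Let $v$ start a tail of any branch. By (c), each state in the subtree at $v$ is on an accepting loop or in $R$. Being productive, it is not in $B$. So $\AG\,\neg B$ holds at $v$.

\smallskip
For the last two classes we prove both claims.

\smallskip\noindent\emph{Class $\Pi^0_3$.} The formula fails iff there are a state $q\in B$ and a tail of some branch such that
\[
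\text{from every node of the tail, a path within $X_q$ leads to a node labelled $q$.}\tag{$*$}
\]
A tail of a rejecting branch satisfies $(*)$, with $q$ a top of its limit loop. This proves the first claim.

Now suppose that $(*)$ holds in an accepting run, and let $\alpha$ be the limit loop of the branch in question. The tail stays in $X_q$, so the rank of $\alpha$ is at most $\rank q$. It is in fact smaller, because the parities differ. Hence $q$ does not occur on the tail, and any path given by $(*)$ has to leave the tail. It does so by the twin of an edge of $\alpha$. This twin has both ends in $X_q$, so it lies on a loop with top $q$. That loop and $\alpha$, started at the two twin edges, form a split.

\smallskip\noindent\emph{Class $\Sigma^0_3$.} Suppose that the formula holds, and take any branch. For some even $r$, it eventually stays in $R\cup Q_{\leq r}$, and it visits $S$ or $Q_r\setminus R$ infinitely often. In the first case it is accepting by (a). In the second case it never enters $R$, as no edge leaves $R$. Its limit loop then has rank $r$, so it is again accepting.

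Conversely, take a branch $\pi$ of an accepting run. Let $v$ start a tail of $\pi$, and let $r$ be the rank of the limit loop. We check that the disjunct for $r$ holds at $v$. By (c), all states in the subtree at $v$ are in $R\cup Q_{\leq r}$. A branch through $v$ that enters $R$ stays in $R$, where there is no flower, so by (b) it visits $S$ infinitely often. A branch through $v$ that avoids $R$ must be $\pi$, by (c), and so it visits $Q_r\setminus R$ infinitely often.
\end{proof}

The theorem now follows by comparing the two tables.

\begin{theorem}[Murlak \cite{weak}]
Let $L$ be recognized by a deterministic automaton with $n$ states.
\begin{enumerate}
\item[(1)] For every $k\geq0$, $L$ is in $\Pi^0_k$ iff it is recognized by a weak $(0,k)$-automaton, and $L$ is in $\Sigma^0_k$ iff it is recognized by a weak $(1,k+1)$-automaton. If $L\notin\Pi^0_3$, then $L$ is neither Borel nor weakly recognizable.
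\item[(2)] Within the time of solving the emptiness problem one can locate $L$ in both hierarchies and, if $L$ is weakly recognizable, construct for it a weak automaton of minimal index with $O(n^2)$ states.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Weak automata give the Borel classes by Proposition~\ref{borel}. For the converse, one state suffices if $k=0$. If $L$ is in one of the six classes with $1\leq k\leq3$, the pattern for this class is absent by Proposition~\ref{hard}. The formula for the class then defines $L$ by Proposition~\ref{easy}, and Lemma~\ref{translate} turns it into a weak automaton of the right index with $O(n^2)$ states. Finally, if $L$ is Borel at all, there is no split, so the same argument yields a weak $(0,3)$-automaton. This proves the last sentence. It also settles $k\geq4$, since all ranks may be raised by $2$.

(2) Compute the productive states and pass to the normal form. For each $q$, find the strongly connected component of $q$ in the graph restricted to $Q_{\leq\rank q}$. This component is $X_q$ if it contains an edge; otherwise $X_q=\emptyset$. We now know, for each state and each edge, the tops and ranks of all loops through it. From this we read off $B$, $S$, the flowers and the splits, and we get $U$ and $R$ by reachability. So the six patterns can be tested, and the six formulas and their automata built, in polynomial time. At level zero, $L$ is empty iff $q_0=\bot$, and $L$ contains all trees iff there is no rejecting walk, that is, iff $B=\emptyset$.

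By the proof of (1), $L$ belongs to one of the six classes exactly when its pattern is absent. If there is a split, report that $L$ lies outside both hierarchies. Otherwise output the automaton for a class of the lowest level that contains $L$. Its index is minimal by Proposition~\ref{borel}.
\end{proof}

\end{document}
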